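\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cbc}{c_1^{\mathrm{BC}}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title{Deformations and the first Bott--Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the vanishing of the first Bott--Chern class is not preserved
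by small deformations of a compact complex manifold, even if the canonical
bundle is trivial and the first Betti number is zero. This answers a
question of Tosatti. The same construction gives a simply connected compact
complex manifold whose Kodaira dimension changes under small deformations.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In \cite{Tosatti}, Tosatti defined a non-K\"ahler Calabi--Yau manifold to be
a compact complex manifold $X$ whose first Bott--Chern class $\cbc(X)$
vanishes. Equivalently, $X$ carries a Chern--Ricci flat Hermitian metric.
Every manifold with torsion canonical bundle has this property. The converse
holds if $b_1(X)=0$ or if $X$ is bimeromorphic to a K\"ahler manifold
\cite[Theorems~1.4 and~1.5]{Tosatti}. It fails in general
\cite{Magnusson}, even for balanced manifolds \cite{Fei}.

Nakamura \cite{Nakamura} found that a trivial canonical bundle can acquire
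infinite order under a small deformation. It is then natural to ask whether
the weaker condition $\cbc(X)=0$ is stable. Tosatti proved that it is when
$b_1(X)=2h^{0,1}(X)$, and stated the general case as an open question; see
\cite[Proposition~1.6]{Tosatti} and the paragraph before it. Our main result
answers this question in the negative. By a \textit{family} we mean a proper
holomorphic submersion of complex manifolds with connected fibers, and we
write $P_m(X)=h^0(X,K_X^m)$.

\begin{theorem}
\label{t:main}
There are families $X_t$, $X'_t$ and $Y_t$, parametrized by $t\in\CC$, with
the following properties.
\begin{enumerate}
\item $X_0$ is a threefold with trivial canonical bundle, and
$\cbc(X_t)\ne0$ for every $t\ne0$.
\item $X'_0$ has trivial canonical bundle and $b_1(X'_0)=0$, and
$\cbc(X'_t)\ne0$ for every $t\ne0$.
\item $Y_0$ is simply connected. For every $m\geq1$, we have $P_m(Y_0)=1$,
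and $P_m(Y_t)=0$ for every $t\ne0$.
\end{enumerate}
On the other hand, in every family the set of parameters at which $\cbc$
vanishes is closed.
\end{theorem}

The family in (1) is Nakamura's, and the vanishing of its plurigenera for
$t\ne0$ is due to him. In the arXiv version of \cite[Example~3.2]{Tosatti},
its members are asserted to have $\cbc=0$. Part (1) corrects this assertion,
and Remark~\ref{r:coords} locates the discrepancy. Nakamura's threefold fibers
over an elliptic curve, and his deformation is built from the exponential of
the coordinate on that curve. For (2) and (3) we replace the curve by a
quotient of $\SL_2(\CC)$, and the exponential by matrix entries. Part (3)
shows that the deformation invariance of plurigenera and of Kodaira dimension
also fails for simply connected manifolds. We know of no earlier example of
this.

\begin{remark}
The class $\cbc$ of a product restricts to that of each factor. Multiplying
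the family in (1) by a complex torus therefore gives counterexamples in every
dimension $n\geq3$. There are none in lower dimension. Indeed, a surface with
$\cbc=0$ has torsion canonical bundle \cite[Theorem~1.4]{Tosatti}. Its
deformations have $c_1^2=0$, and they have Kodaira dimension zero by
\cite{Iitaka}. Hence they are minimal, and their canonical bundles are again
torsion.
\end{remark}

\subsection{Questions}
Our method leaves the following open.
\begin{enumerate}
\item If $X$ is simply connected and $K_X$ is trivial, is the canonical bundle
of every small deformation trivial? Part (3) does not settle this, because the
canonical form on $Y_0$ may vanish along exceptional divisors.
\item Do examples as in parts (2) and (3) exist in dimension three? We have
not tried to make their dimensions small.
\end{enumerate}

\subsection{Outline}
In Section~\ref{back}, we deform a flat torus bundle using a holomorphic
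vector field on the base and an equivariant eigenfunction of that vector
field. In Section~\ref{can}, we compute the canonical bundle of the
deformation. Liouville's theorem, applied on the orbits of the vector field,
then rules out both flat metrics and pluricanonical sections. The three
families are constructed in Section~\ref{examples}, and limits are treated in
Section~\ref{limits}.

\subsection{AI Statement}
This paper was written by an AI system.

\section{Background}
\label{back}

The group $H^{1,1}_{\mathrm{BC}}(X;\RR)$ consists of the closed real
$(1,1)$-forms modulo the forms $\sqrt{-1}\,\partial\db u$, with $u$ a smooth
real function. The class $\cbc(X)$ is represented by the curvature of any
Hermitian metric on $K_X^{-1}$. Thus $\cbc(X)=0$ if and only if $K_X$ has a
Hermitian metric whose Chern connection is flat.

Our input is a connected complex manifold $B$, together with a properly
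discontinuous holomorphic action of a group $\Gamma$ with compact quotient.
The action need not be free. We assume that the following are given.
\begin{enumerate}
\item[(a)] A $\Gamma$-invariant complete holomorphic vector field $H$ on $B$,
regarded as a section of $T^{1,0}B$. Its flow is denoted by $\varphi_s$,
$s\in\CC$.
\item[(b)] A nowhere vanishing holomorphic form $\Omega$ of top degree on $B$,
invariant under $\Gamma$ and under $\varphi_s$.
\item[(c)] A free abelian group $L$ of finite rank $r$, and a homomorphism
$\rho:\Gamma\to\SL(L)$.
\item[(d)] A holomorphic map $\xi:B\to\Hom(L,\CC)$, not identically zero, with
\begin{align}
\label{eigen}
 \xi(\gamma b)\bigl(\rho(\gamma)a\bigr)=\xi(b)(a),\qquad H\xi=\xi
\end{align}
for all $\gamma\in\Gamma$, $b\in B$ and $a\in L$.
\end{enumerate}
We call $(B,\Gamma,H,\Omega,\rho,\xi)$ \textit{deformation data}. Put
\begin{align}
 V=L\otimes\CC,\qquad \Lambda=L\otimes\ZZ[\sqrt{-1}],\qquad
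 N=B\times V,\qquad \Pi=\Lambda\rtimes_\rho\Gamma.
\end{align}
The group $\Pi$ acts on $N$ by
\begin{align}
\label{action}
 (\lambda,\gamma)\cdot(b,z)=(\gamma b,\rho(\gamma)z+\lambda).
\end{align}
This action is properly discontinuous with compact quotient, and it is free
whenever $\Gamma$ acts freely on $B$.

A basis of $L$ gives coordinates $z_1,\ldots,z_r$ on $V$ and components
$\xi_1,\ldots,\xi_r$ of $\xi$. Define
\begin{align}
 \eta=\sum_{j=1}^r\xi_j\,d\bar z_j,\qquad dz=dz_1\wedge\cdots\wedge dz_r.
\end{align}
The matrices $\rho(\gamma)$ are real, so \eqref{eigen} shows that $\eta$ is
$\Pi$-invariant. They have determinant one, so $dz$ is $\Pi$-invariant as well.

\subsection{The deformation}
We deform the complex structure of $N$ by the tensor $t\,\eta\otimes H$.
Deformations given by the product of a $(0,1)$-form and a holomorphic vector
field occur in the work of Nakamura \cite{Nakamura} and Ghys \cite{Ghys} on
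parallelizable manifolds. For $t\in\CC$, set
\begin{align}
\label{fields}
 \overline Z_j=\frac{\partial}{\partial\bar z_j}+t\,\xi_jH,
 \qquad j=1,\ldots,r.
\end{align}

\begin{lemma}
\label{integrable}
There is a complex structure on $\mathcal N=N\times\CC$ whose $(0,1)$-tangent
bundle is spanned by $T^{0,1}B$, the fields $\overline Z_j$, and
$\partial/\partial\bar t$. The group $\Pi$ acts holomorphically, and
$t:\mathcal N\to\CC$ is a $\Pi$-invariant holomorphic submersion.
\end{lemma}
\begin{proof}
These vectors and their conjugates span the complexified tangent bundle. By a
count of ranks, they define an almost complex structure. Since $H$ and $\xi_j$
are holomorphic on $B$, each $\overline Z_j$ commutes with the antiholomorphic
coordinate fields of $B$. It also commutes with $\partial/\partial\bar t$.
Finally, \eqref{eigen} gives
\begin{align}
 [\overline Z_j,\overline Z_k]=t^2\bigl(\xi_jH\xi_k-\xi_kH\xi_j\bigr)H=0.
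\end{align}
The structure is therefore integrable, by the Newlander--Nirenberg theorem.
Its $(0,1)$-tangent bundle is the graph of the $\Pi$-invariant tensor
$t\,\eta\otimes H$ over the $(0,1)$-tangent bundle of the product structure,
so $\Pi$ preserves it. The function $t$ is annihilated by all the listed
vectors, so it is holomorphic.
\end{proof}

We write $N_t$ for the fiber over $t$. The complex structure of $N_0$ is the
product structure. On every $N_t$, the field $H$ has type $(1,0)$ and the form
$\eta$ has type $(0,1)$.

\section{The canonical bundle}
\label{can}

Consider the $\Pi$-invariant form
\begin{align}
\label{omegat}
 \Omega_t=\bigl(\Omega-t\,\eta\wedge\iota_H\Omega\bigr)\wedge dz.
\end{align}

\begin{lemma}
\label{dbar}
The form $\Omega_t$ is a nowhere vanishing smooth section of $K_{N_t}$, and
\begin{align}
\label{domega}
 d\Omega_t=t\,\eta\wedge\Omega_t.
\end{align}
\end{lemma}
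\begin{proof}
The part of $\Omega_t$ containing no $d\bar z_j$ is $\Omega\wedge dz$, so
$\Omega_t$ has no zeros. It is annihilated by $T^{0,1}B$. Also
$\iota_{\overline Z_j}dz=0$, and
\begin{align*}
 \iota_{\overline Z_j}\bigl(\Omega-t\,\eta\wedge\iota_H\Omega\bigr)
 =t\xi_j\,\iota_H\Omega-t\xi_j\,\iota_H\Omega=0.
\end{align*}
Hence $\Omega_t$ is a section of $K_{N_t}$.

We have $d\Omega=0$, and (b) gives $d\iota_H\Omega=0$. Contracting the
identity $d\xi_j\wedge\Omega=0$ with $H$ gives
$d\xi_j\wedge\iota_H\Omega=(H\xi_j)\Omega=\xi_j\Omega$. Therefore
\begin{align*}
 d(\eta\wedge\iota_H\Omega)
 =\sum_j d\xi_j\wedge d\bar z_j\wedge\iota_H\Omega=-\eta\wedge\Omega.
\end{align*}
Thus $d\Omega_t=t\,\eta\wedge\Omega\wedge dz$. This equals
$t\,\eta\wedge\Omega_t$, because $\eta\wedge\eta=0$.
\end{proof}

In particular, $\Omega_0$ is holomorphic. In the smooth frame $\Omega_t^m$,
the holomorphic structure of $K_{N_t}^m$ is given by the operator
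$\db+mt\,\eta$.

\begin{theorem}
\label{vanish}
Let $t\ne0$, and let $\Pi'\subset\Pi$ be a subgroup of finite index.
\begin{enumerate}
\item The bundle $K_{N_t}$ has no flat $\Pi'$-invariant Hermitian metric.
\item For $m\ne0$, every $\Pi'$-invariant holomorphic section of $K_{N_t}^m$
is zero.
\end{enumerate}
\end{theorem}
\begin{proof}
The quotient $\Pi'\backslash N$ is compact, so every $\Pi'$-invariant
continuous function on $N$ is bounded.

Suppose that a flat invariant metric exists, and write $|\Omega_t|^2=e^u$.
Then $u$ is smooth and bounded. Let $A$ be the form of the Chern connection in
the frame $\Omega_t$. Its $(0,1)$-part is $t\eta$ by Lemma~\ref{dbar}, and
$A+\bar A=du$. Hence
\begin{align}
 A=t\eta-\bar t\,\bar\eta+\partial u,
\end{align}
and so
\begin{align}
\label{values}
 A(H)=Hu,\qquad A(\overline H)=0,\qquad A(\overline Z_j)=t\xi_j.
\end{align}
Flatness means that $dA=0$. Since $[H,\overline H]=0$, we obtain
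\begin{align*}
 0=dA(H,\overline H)=-\overline HHu.
\end{align*}
For each $(b,z)$, the function $s\mapsto u(\varphi_s(b),z)$ is therefore
harmonic and bounded on $\CC$. It is constant by Liouville's theorem, so
$A(H)=Hu=0$ everywhere. Next, \eqref{eigen} gives
$[H,\overline Z_j]=t\xi_jH$. Using \eqref{values} once more, we find
\begin{align*}
 0=dA(H,\overline Z_j)
 =H(t\xi_j)-\overline Z_j\bigl(A(H)\bigr)-t\xi_jA(H)=t\xi_j
\end{align*}
for every $j$. This contradicts (d), and proves (1).

For (2), write the section as $f\Omega_t^m$. The function $f$ is smooth and
bounded, and
\begin{align}
\label{section}
 \db f+mtf\eta=0.
\end{align}
Evaluating \eqref{section} on $T^{0,1}B$ shows that $f$ is holomorphic on each
slice $B\times\{z\}$. Thus $s\mapsto f(\varphi_s(b),z)$ is a bounded entire
function, and $Hf=0$. Evaluating \eqref{section} on $\overline Z_j$ now gives
\begin{align*}
 \frac{\partial f}{\partial\bar z_j}+mt\,\xi_jf=0.
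\end{align*}
Apply $H$, which commutes with $\partial/\partial\bar z_j$. The result is
$mt\,\xi_jf=0$. Since $\xi$ is nonzero on a dense open subset of $B$, we
conclude that $f=0$.
\end{proof}

When $\Gamma$ acts freely on $B$, the quotients $\Pi\backslash N_t$ form a
family over $\CC$. The form $\Omega_0$ trivializes the canonical bundle of the
central fiber. By Theorem~\ref{vanish}, every other fiber has $\cbc\ne0$.

\section{The examples}
\label{examples}

\subsection{Dimension three}
Let
\begin{align}
 M=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad \alpha=\frac{3+\sqrt5}{2}.
\end{align}
Choose nonzero real linear forms $\ell,\ell'$ on $L=\ZZ^2$ with
$\ell\circ M=\alpha^{-1}\ell$ and $\ell'\circ M=\alpha\ell'$. Take $B=\CC$
with coordinate $w$, and let
$\Gamma=\ZZ\log\alpha\oplus2\pi\sqrt{-1}\,\ZZ$ act by translations. Set
\begin{align}
 H=\frac{\partial}{\partial w},\quad \Omega=dw,\quad
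 \rho(\log\alpha)=M,\quad \rho(2\pi\sqrt{-1})=I,\quad \xi(w)=e^w\ell.
\end{align}
These are deformation data, and $\Gamma$ acts freely. The threefolds
$X_t=\Pi\backslash N_t$ therefore satisfy part (1) of Theorem~\ref{t:main}.

\begin{remark}
\label{r:coords}
Put $x=\ell'(z)$ and $y=\ell(z)$. A coframe of type $(1,0)$ on $X_t$ is
\begin{align*}
 \theta_1=dw-te^w\,d\bar y,\qquad \theta_2=e^{-w}dx,\qquad \theta_3=e^w\,dy.
\end{align*}
This is the coframe in \cite[Example~3.2]{Tosatti}. It is stated there that
the volume form of $\sqrt{-1}\sum\theta_k\wedge\bar\theta_k$ has constant
density in local holomorphic coordinates. However, holomorphic coordinates are
given by $x$, $y$ and $\zeta=e^{-w}+t\bar y$, and we have
$\theta_1=-e^w\,d\zeta$. The density is thus a constant multiple of
$|\zeta-t\bar y|^{-2}$, and
\begin{align*}
 \frac{\partial^2}{\partial\zeta\,\partial\bar y}\log|\zeta-t\bar y|^2
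 =\frac{t}{(\zeta-t\bar y)^2}.
\end{align*}
So this metric is not Chern--Ricci flat for $t\ne0$, in agreement with
Theorem~\ref{vanish}.
\end{remark}

\subsection{Deformation data on \texorpdfstring{$\SL_2(\CC)$}{SL(2,C)}}
Let $W$ be the group generated by the reflections in the faces of a regular
right-angled dodecahedron in hyperbolic three-space. Its orientation-preserving
subgroup $W^+\subset\PGL_2(\CC)$ is a cocompact lattice. The product of the
reflections in two adjacent faces is a half-turn. Any two faces are joined by
a chain of adjacent faces, so these half-turns generate $W^+$.

Let $\Gamma_1$ be the preimage of $W^+$ in $\SL_2(\CC)$, and let $\Gamma_2$ be
its preimage in the group of matrices of determinant $\pm1$. Both groups are
finitely generated, and $\Gamma_1$ has index two in $\Gamma_2$. Let
$\mathcal O$ be the $\ZZ$-span of $\Gamma_2$ in the ring of complex
$2\times2$ matrices. The following fact is standard.

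\begin{lemma}
\label{order}
The additive group of $\mathcal O$ is free of finite rank.
\end{lemma}
\begin{proof}
Barycentric subdivision of the dodecahedron exhibits $W$ as a subgroup of the
tetrahedral Coxeter group $[4,3,5]$. In a basis of simple roots of $\RR^{3,1}$,
this Coxeter group acts by matrices with entries in the ring generated by
$2\cos(\pi/4)$ and $2\cos(\pi/5)$. Hence the eigenvalues of elements of $W$ on
$\RR^{3,1}$ are algebraic integers. If $\gamma\in\Gamma_1$ has eigenvalues
$\mu^{\pm1}$, then its eigenvalues on $\RR^{3,1}$ are $(\mu\bar\mu)^{\pm1}$
and $(\mu/\bar\mu)^{\pm1}$. Taking products shows that $\mu^{\pm2}$ are
algebraic integers, and therefore so is $\tr\gamma$. Since
$\Gamma_2=\Gamma_1\cup\sqrt{-1}\,\Gamma_1$, all elements of $\Gamma_2$ have
traces which are algebraic integers.

Choose generators $\gamma_1,\ldots,\gamma_k$ of $\Gamma_2$, closed under
inversion. The ring $R$ generated by the numbers $\tr\gamma_i$ and
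$\tr(\gamma_i\gamma_j)$ is a finitely generated $\ZZ$-module. For $2\times2$
matrices we have
\begin{align*}
 \gamma^2&=(\tr\gamma)\gamma-(\det\gamma)I,\\
 \gamma\delta+\delta\gamma&=(\tr\gamma)\delta+(\tr\delta)\gamma
   +\bigl(\tr(\gamma\delta)-\tr\gamma\,\tr\delta\bigr)I.
\end{align*}
By induction on length, every word in the generators is an $R$-linear
combination of the finitely many products $\gamma_{i_1}\cdots\gamma_{i_p}$
with $p\geq0$ and $i_1<\cdots<i_p$. Thus $\mathcal O$ is finitely generated.
It is torsion-free, being a subgroup of a complex vector space.
\end{proof}

Take $B=\SL_2(\CC)$, and let $\Gamma_2$ act by
\begin{align}
\label{twisted}
 \gamma\cdot g=\gamma\,g\,\diag(1,\det\gamma)^{-1}.
\end{align}
The subgroup $\Gamma_1$ acts by left multiplication as a cocompact lattice.
Both actions are therefore properly discontinuous with compact quotient, and
that of $\Gamma_1$ is free. The device of twisting by a right multiplication,
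so that rotations acquire fixed points, was used by Fine and Panov
\cite{FinePanov} to construct simply connected threefolds with trivial
canonical bundle.

Let $H$ generate the flow $\varphi_s(g)=g\diag(e^s,e^{-s})$, and let $\Omega$
be a bi-invariant holomorphic volume form. Put
$L=\mathcal O\oplus\mathcal O$, and define
\begin{align}
\label{sldata}
 \rho(\gamma)(a,a')=(a\gamma^{-1},a'\gamma^{-1}),\qquad
 \xi(g)(a,a')=(ag)_{11},
\end{align}
where the subscript denotes the upper left entry.

\begin{lemma}
\label{sl}
These are deformation data for $\Gamma=\Gamma_1$ and for $\Gamma=\Gamma_2$.
\end{lemma}
\begin{proof}
The flow commutes with \eqref{twisted}, which gives (a). Write
$\gamma=c\gamma_0$ with $c\in\CC^\times$ and $\det\gamma_0=1$. Then
$\gamma\cdot g=\gamma_0\,g\diag(c,c^{-1})$, so (b) follows from bi-invariance.
The group $L$ is free of finite rank by Lemma~\ref{order}. Right multiplication
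by $\gamma^{-1}$ has determinant $\pm1$ on $\mathcal O$, so
$\det\rho(\gamma)=1$. This gives (c).

The number $(ag)_{11}$ depends on $g$ only through its first column, and it is
linear in that column. The action \eqref{twisted} multiplies this column by
$\gamma$, and $\varphi_s$ multiplies it by $e^s$. This proves \eqref{eigen}.
Finally, $\xi(g)(I,0)=g_{11}$ is not identically zero.
\end{proof}

\begin{proposition}
For $\Gamma=\Gamma_1$, the family $X'_t=\Pi\backslash N_t$ satisfies part
\textup{(2)} of Theorem~\ref{t:main}.
\end{proposition}
\begin{proof}
The action is free, so it remains only to compute $b_1$. Since $N$ is simply
connected, $\pi_1(X'_0)=\Lambda\rtimes\Gamma_1$. A lift of a half-turn to
$\SL_2(\CC)$ has square $-I$. Hence $\Gamma_1$ is generated by finitely many
elements of order four. The element $-I$ acts on $\Lambda$ by $-1$, so
$2\Lambda$ consists of commutators. It follows that $H_1(X'_0;\ZZ)$ is finite.
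\end{proof}

\subsection{The simply connected family}
Now take $\Gamma=\Gamma_2$. Let $\Pi'\subset\Pi$ be the normal subgroup
generated by the elements which have a fixed point in $N$.

\begin{lemma}
\label{stab}
Every point of $N$ has a stabilizer of order at most two in $\Pi$, and $\Pi'$
has finite index in $\Pi$.
\end{lemma}
\begin{proof}
By \eqref{action} and \eqref{twisted}, the element $(\lambda,\gamma)$ fixes
$(g,z)$ if and only if
\begin{align}
\label{fixed}
 \gamma=g\diag(1,\det\gamma)g^{-1},\qquad \lambda=z-\rho(\gamma)z.
\end{align}
Such an element is determined by $\det\gamma=\pm1$, which proves the first
statement.

A half-turn in $W^+$ has two lifts $\pm\gamma\in\Gamma_2$ with eigenvalues
$1$ and $-1$. By \eqref{fixed}, both $(0,\gamma)$ and $(0,-\gamma)$ have fixed
points. Thus $\Pi'\cap\Gamma_2$ contains $-I$ and maps onto $W^+$. In
particular, it has finite index in $\Gamma_2$. Since $\Pi'$ is normal, it also
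contains the commutators of $-I$ with elements of $\Lambda$, and these form
$2\Lambda$. Hence $\Pi'$ has finite index.
\end{proof}

Let $F\subset\mathcal N$ be the set of points with nontrivial stabilizer. By
Lemma~\ref{stab}, it is a locally finite disjoint union of fixed sets of
holomorphic involutions. So $F$ is a closed complex submanifold. The action
\eqref{action} does not depend on $t$, so as a smooth manifold
$F=F_0\times\CC$, with $F_0\subset N$. In particular, $t|_F$ is a submersion.
By \eqref{fixed}, none of these involutions acts trivially. Each preserves
$\Omega_0$, so every component of $F$ has even complex codimension, at least
two.

Let $\widehat{\mathcal N}$ be the blow-up of $\mathcal N$ along $F$. The map
$\widehat{\mathcal N}\to\CC$ is a submersion, and its fiber $\widehat N_t$ is
the blow-up of $N_t$ along $F\cap N_t$. An involution acts by $-1$ on the
normal bundle of its fixed set. Near a point of the corresponding exceptional
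divisor, it therefore takes the form
\begin{align}
\label{reflection}
 (x_1,x_2,\ldots,x_n,t)\longmapsto(-x_1,x_2,\ldots,x_n,t).
\end{align}
It follows that $\Pi'\backslash\widehat{\mathcal N}$ is a complex manifold,
and that its map to $\CC$ is a submersion. This map is proper by
Lemma~\ref{stab}. We obtain a family $Y_t=\Pi'\backslash\widehat N_t$.

\begin{proposition}
The family $Y_t$ satisfies part \textup{(3)} of Theorem~\ref{t:main}.
\end{proposition}
\begin{proof}
We use Armstrong's theorem \cite{Armstrong}: if a group $G$ acts properly
discontinuously on a connected, simply connected manifold, then the
fundamental group of the orbit space is the quotient of $G$ by the subgroup
generated by the elements with a fixed point. Blowing up a complex submanifold
does not change the fundamental group, so $\widehat N_0$ is simply connected.
The involutions generating $\Pi'$ fix exceptional divisors in $\widehat N_0$.
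Hence $\pi_1(Y_0)=1$.

The form $\Omega_0$ pulls back to an invariant holomorphic form on
$\widehat N_0$. In the coordinates of \eqref{reflection}, an invariant
holomorphic form of top degree can be written as
\begin{align*}
 h(x_1^2,x_2,\ldots,x_n)\,d(x_1^2)\wedge dx_2\wedge\cdots\wedge dx_n,
\end{align*}
with $h$ holomorphic. So $\Omega_0$ descends to a nonzero holomorphic form on
$Y_0$, and $P_m(Y_0)\geq1$ for all $m\geq1$.

Conversely, a holomorphic section of $K_{Y_t}^m$ pulls back to a
$\Pi'$-invariant holomorphic section of $K_{N_t}^m$ over $N_t\setminus F$.
Since $F$ has codimension at least two, this section extends over $N_t$. If
$t\ne0$, it is zero by Theorem~\ref{vanish}. If $t=0$, it equals
$f\Omega_0^m$ with $f$ holomorphic and $\Pi'$-invariant. Then $|f|$ attains its
maximum, so $f$ is constant. Thus $P_m(Y_0)=1$.
\end{proof}

\section{Limits}
\label{limits}

The last assertion of Theorem~\ref{t:main} follows from semicontinuity and a
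standard degree argument.

\begin{proposition}
Let $\mathcal X\to S$ be a family with fibers $X_s$. If $s_k\to s_0$ and
$\cbc(X_{s_k})=0$ for all $k\geq1$, then $\cbc(X_{s_0})=0$.
\end{proposition}
\begin{proof}
For curves the condition is topological, so assume that the fibers have
dimension $n\geq2$. Shrink $S$ to a ball about $s_0$, and identify the
fundamental group of every fiber with $G=\pi_1(\mathcal X)$. Each character
$\chi\in\Hom(G,\CC^\times)$ defines a flat holomorphic line bundle $L_\chi$ on
$\mathcal X$, which depends holomorphically on $\chi$. By hypothesis, there
are unitary characters $\chi_k$ with
$K_{X_{s_k}}\cong L_{\chi_k}|_{X_{s_k}}$. The group of unitary characters is
compact, so we may assume that $\chi_k$ converges to a unitary character
$\chi$. Upper semicontinuity of $h^0$ over $S\times\Hom(G,\CC^\times)$ gives a
nonzero section
\begin{align}
 \sigma\in H^0\bigl(X_{s_0},K_{X_{s_0}}\otimes L_\chi^{-1}\bigr).
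\end{align}

Choose a smooth family of Hermitian forms $\omega_s$, and let $\Theta_s$ be
the first Chern form of the induced metric on $K_{X_s}$. By Gauduchon's
theorem \cite{Gauduchon}, the kernel of the elliptic operator
$f\mapsto\partial\db(f\omega_s^{n-1})$ is spanned by one positive function
$f_s$. Since the kernel has constant dimension, $f_s$ can be chosen to depend
continuously on $s$. The function
\begin{align}
 D(s)=\int_{X_s}\Theta_s\wedge f_s\,\omega_s^{n-1}
\end{align}
is then continuous. It vanishes at each $s_k$ with $k\geq1$, because
$\Theta_{s_k}$ is $\partial\db$-exact. Hence $D(s_0)=0$. Since $L_\chi$ has a
flat Hermitian metric, the Poincar\'e--Lelong formula identifies $D(s_0)$ with
the integral of the positive form $f_{s_0}\omega_{s_0}^{n-1}$ over the zero
divisor of $\sigma$. This divisor must therefore be empty. Thus
$K_{X_{s_0}}\cong L_\chi|_{X_{s_0}}$, and $\cbc(X_{s_0})=0$.
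\end{proof}

\begin{thebibliography}{9}

\bibitem{Armstrong}
M.~A. Armstrong, \emph{The fundamental group of the orbit space of a
discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968),
299--301.

\bibitem{Fei}
T.~Fei, \emph{Remarks on generalized Calabi--Gray manifolds},
arXiv:2307.13265.

\bibitem{FinePanov}
J.~Fine and D.~Panov, \emph{Hyperbolic geometry and non-K\"ahler manifolds
with trivial canonical bundle}, Geom. Topol. \textbf{14} (2010), 1723--1763.

\bibitem{Gauduchon}
P.~Gauduchon, \emph{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad.
Sci. Paris S\'er. A-B \textbf{285} (1977), A387--A390.

\bibitem{Ghys}
\'E.~Ghys, \emph{D\'eformations des structures complexes sur les espaces
homog\`enes de $\mathrm{SL}(2,\CC)$}, J. Reine Angew. Math. \textbf{468}
(1995), 113--138.

\bibitem{Iitaka}
S.~Iitaka, \emph{Deformations of compact complex surfaces. II}, J. Math. Soc.
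Japan \textbf{22} (1970), 247--261.

\bibitem{Magnusson}
G.~Magn\'usson, \emph{Automorphisms and examples of compact non-K\"ahler
manifolds}, Math. Scand. \textbf{121} (2017), 49--56.

\bibitem{Nakamura}
I.~Nakamura, \emph{Complex parallelisable manifolds and their small
deformations}, J. Differential Geom. \textbf{10} (1975), 85--112.

\bibitem{Tosatti}
V.~Tosatti, \emph{Non-K\"ahler Calabi--Yau manifolds}, Analysis, complex
geometry, and mathematical physics: in honor of Duong H. Phong, Contemp.
Math., vol. 644, Amer. Math. Soc., 2015, pp.~261--277. Numbering as in
arXiv:1401.4797.

\end{thebibliography}
\end{document}
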